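\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Al}{\mathcal A}
\newcommand{\oW}{\overline W}
\newcommand{\ww}{\mathsf w}
\newcommand{\bb}{\mathsf b}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\arch}{\operatorname{ar}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

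\title[Random Subwords of Arbitrary Words]{Random Subwords of Arbitrary Words in Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a word in the simple reflections of an irreducible affine Weyl group $W$, keep each letter independently with probability $p$, and multiply the surviving letters. Defant, Jiradilok, and Mossel proved a central limit theorem for the resulting alcove when the word is periodic, and Carpenter did so for cutting sequences of rays. We show that for \emph{every} word and \emph{every} $p$, the alcove is within total variation distance $C/((1-p)\sigma)$ of a discretized spherical Gaussian, where $\sigma^2$ is the mean square displacement per coordinate and $C$ depends only on the root system. This bound has the optimal order in both $p$ and $\sigma$. It follows from a local expansion with an explicit correction term. For fixed $p$, we determine exactly which sequences of words are asymptotically normal, extend the recurrence criterion to nonperiodic words, and find the expected Coxeter length up to an error $O(1/\sigma)$. We also give a type-independent formula for the variance of a Coxeter word and characterize the periodic words whose variance is proportional to $p/(1-p)$, answering two questions of Defant, Jiradilok, and Mossel.
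\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random Subwords}
Let $W$ be an irreducible affine Weyl group with simple reflections $S=\{s_0,\ldots,s_r\}$. Given a word $\ww=s_{i_1}\cdots s_{i_n}$ and a number $p\in(0,1)$, let $\omega_1,\ldots,\omega_n\in\{0,1\}$ be independent, each equal to $1$ with probability $p$. Put
\[g_k=s_{i_1}^{\omega_1}\cdots s_{i_k}^{\omega_k}\quad\text{and}\quad v_p(\ww)=g_n.\]
The group $W$ permutes the alcoves of an $r$-dimensional Euclidean space $V$ simply transitively, so $v_p(\ww)$ is a random alcove. Defant, Jiradilok, and Mossel \cite[Theorem~1.1]{DJM} studied the case $\ww=\bb^K$, where $p$ is fixed and $\bb$ is a fixed word containing every letter of $S$. They proved that the position of the alcove, divided by $\sqrt K$, converges in distribution to a spherical Gaussian $\mathcal N(0,\sigma_\bb^2\mathrm I_r)$.

We will see that Gaussian behavior requires no regularity of the word at all. It holds in total variation, and it is governed by a single inequality that is valid for all $\ww$ and $p$ at once.

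\subsection{Random Billiard Walks}
Let $\Al$ be the fundamental alcove. At time $k$, the walk $g_0\Al,g_1\Al,\ldots$ \dfn{hits} the hyperplane fixed by the reflection $t_k=g_{k-1}s_{i_k}g_{k-1}^{-1}$. It crosses this hyperplane if $\omega_k=1$ and bounces off if $\omega_k=0$. When $\ww$ records the walls met by a ray, this is the \dfn{random billiard walk} of \cite{DJM}. Such words are always reduced. We use left actions and read words from the left; reversing all words converts to the conventions of \cite{DJM}.

The picture shows two obstacles to a uniform theorem. First, a general word can confine the walk to a bounded region for arbitrarily long stretches, so its length is the wrong measure of time. Second, when $p$ is near $1$, the walk is deterministic for about $1/(1-p)$ steps at a stretch, whereas total variation detects individual alcoves.

\subsection{Main Results}
Let $\Phi$, $\oW$, and $Q^\vee$ be the root system, finite Weyl group, and coroot lattice of $W$. Each $u\in W$ acts by $x\mapsto\overline ux+\xi(u)$, where $\overline u\in\oW$ and where $\xi(u)\in Q^\vee$ is a vertex of $u\Al$. Write $|u|=\norm{\xi(u)}$. Let $\mu$ be the law of $v=v_p(\ww)$, and define $\sigma=\sigma_p(\ww)$ by
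\[\sigma^2=\frac1r\,\EE\big[|v|^2\big].\]
We exclude the trivial case $\sigma=0$ from the statements below. Let $f_\sigma$ be the density of $\mathcal N(0,\sigma^2\mathrm I_r)$, and let $\gamma_\sigma(u)=\int_{u\Al}f_\sigma$ be the law of the alcove containing a Gaussian point. Throughout, $C$ and $c$ are positive constants that depend \emph{only on $\Phi$}.

\begin{theorem}\label{thm:main}
For every finite word $\ww$ over $S$ and every $p\in(0,1)$, we have
\[\TV(\mu,\gamma_\sigma)\leq\frac{C}{(1-p)\,\sigma}.\]
The same bound holds if the letters are kept independently with unequal probabilities in $[0,p]$.
\end{theorem}

We deduce this from a local expansion. Define
\[\mm=\EE[\xi(v)],\qquad\mm'=\EE[\xi(v^{-1})],\qquad\kappa(x)=\frac1{|\oW|}\sum_{w\in\oW}\EE\big[\langle x,w\xi(v)\rangle^3\big],\]
and let
\[\Gamma(u)=\vol(\Al)\,f_\sigma(\xi(u))\left(1+\frac{\langle\xi(u),\mm-\overline u\mm'\rangle}{\sigma^2}+\frac{\kappa(\xi(u))}{6\sigma^6}\right).\]
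The cubic form $\kappa$ is $\oW$-invariant, so it vanishes unless $\Phi$ has type $A_r$ with $r\geq2$ \cite[Section~3.7]{Hum}.

\begin{theorem}\label{thm:local}
In the setting of Theorem~\ref{thm:main}, suppose $\Theta=(1-p)\sigma$ is at least $C$. Then $\mu$ is a sum of two nonnegative measures $\mu_\reg$ and $\mu_\sing$ such that
\[|\mu_\reg(u)-\Gamma(u)|\leq\frac{C}{\Theta^2\sigma^r}\,e^{-|u|/\sigma}\ \text{ for all }u\in W\qquad\text{and}\qquad\sum_{u\in W}e^{|u|/\sigma}\mu_\sing(u)\leq Ce^{-c\Theta^2}.\]
\end{theorem}

Call a sequence of pairs $(\ww,p)$ \dfn{asymptotically normal} if $\xi(v)/\sigma$ converges in distribution to $\mathcal N(0,\mathrm I_r)$. Let $\arch(\ww)$ be the largest number of disjoint factors (contiguous subwords) of $\ww$ that each contain every letter of $S$.

\begin{corollary}\label{cor:criterion}\leavevmode
\begin{enumerate}
\item[(a)] Fix $p$. There is a constant $C_p$ such that $\TV(\mu,\gamma_\sigma)\leq C_p/\sqrt{1+\arch(\ww)}$ for every word $\ww$. A sequence of words is asymptotically normal if and only if $\arch(\ww)\to\infty$.
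\item[(b)] For every reduced word of length $n$ and every $p$, we have $\TV(\mu,\gamma_\sigma)\leq C/\sqrt{p(1-p)n}$. A sequence of reduced words, with $p$ allowed to vary, is asymptotically normal if and only if $p(1-p)n\to\infty$.
\end{enumerate}
\end{corollary}

Part (b) applies to billiard walks, uniformly in the starting point and the direction. The next corollary removes the periodicity hypothesis from \cite[Corollary~1.2]{DJM}.

\begin{corollary}\label{cor:recurrent}
Fix $p$ and an infinite word in which every letter of $S$ occurs infinitely often. If $r\leq2$, then almost surely $g_k$ is the identity for infinitely many $k$. If $r\geq3$, then almost surely $|g_k|\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:length}
For all $\ww$ and $p$, the Coxeter length $\ell$ satisfies
\[\Bigg|\,\EE[\ell(v_p(\ww))]-\sqrt{\frac2\pi}\,\sigma\sum_{\beta\in\Phi^+}\norm\beta\,\Bigg|\leq\frac{C}{(1-p)^2\sigma}.\]
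\end{corollary}

We now turn to the variance of a periodic word. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, and let $\theta=\sum_{i=1}^ra_i\alpha_i$ be the highest root. Set $\alpha_0=-\theta$ and $a_0=1$. Suppose $\bb=s_{i_1}\cdots s_{i_m}$ contains each letter $s_i$ exactly $n_i\geq1$ times. Put
\[\varrho=\sum_{i=0}^r\frac{a_i^2\norm{\alpha_i}^2}{n_i}.\]
We say $\bb$ is \dfn{balanced} if
\[\sum_{k<l\leq k'}\frac{a_{i_l}}{n_{i_l}}\langle\alpha_{i_l},\alpha_{i_k}\rangle=0\quad\text{whenever }k<k'\text{ and }i_k=i_{k'}.\]
A \dfn{Coxeter word}, in which every $n_i$ equals $1$, is vacuously balanced.

\begin{theorem}\label{thm:variance}
For fixed $\bb$ and $p$, the difference $\sigma_p(\bb^K)^2-K\sigma_\bb^2$ is bounded as $K\to\infty$, and
\[\sigma_\bb^2\leq\frac{4}{r\varrho}\,\frac p{1-p}.\]
If $\bb$ is balanced, equality holds for every $p$. Otherwise, the inequality is strict for every $p$, and $\frac{1-p}p\sigma_\bb^2$ is a strictly decreasing function of $p$.
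\end{theorem}

The last section of \cite{DJM} asks for a type-independent formula for Coxeter words, and for conditions under which $\frac{1-p}p\sigma_\bb^2$ is constant. Theorem~\ref{thm:variance} answers both questions. With the normalizations of \cite{DJM}, Coxeter words have the following values of $\varrho$, which reproduce the variances in \cite[Table~1]{DJM}:
\[\begin{array}{c|ccccccccc}
W&\widetilde A_r&\widetilde B_r&\widetilde C_r&\widetilde D_r&\widetilde E_6&\widetilde E_7&\widetilde E_8&\widetilde F_4&\widetilde G_2\\\hline
\varrho&2(r+1)&8(r-1)&8r&8(r-2)&48&96&240&48&48
\end{array}\]
Together with Corollary~\ref{cor:length}, the theorem also improves the error $o(\sqrt K)$ in \cite[Corollary~1.3]{DJM} to $O(1/\sqrt K)$.

Finally, Coxeter words show that Theorem~\ref{thm:main} is sharp throughout the range of $p$.

\begin{theorem}\label{thm:sharp}
Let $\ww=\bb^K$, where $\bb$ is a Coxeter word and $p(1-p)K\geq C$. Then
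\[\TV(\mu,\gamma_\sigma)\geq\frac{c}{(1-p)\,\sigma}.\]
If $p\geq1/2$, this remains true with $\gamma_\sigma$ replaced by $u\mapsto\int_{u\Al}f$, where $f$ is a Gaussian density with any mean and any covariance.
\end{theorem}

\subsection{Related Previous Work}
The closest work after \cite{DJM} is that of Carpenter \cite{Car}. For fixed $p$, he proved the central limit theorem for billiard walks in every direction, along with convergence to Brownian motion. These are statements about weak convergence, and their proofs use the statistical regularity of cutting sequences. His ingredients include contraction on $\oW$ and a martingale approximation, both of which have counterparts below.

For fixed $\bb$ and $p$, the elements $v_p(\bb^K)$ form a time-homogeneous random walk. Local limit theorems for such walks are classical \cite{KSz,Ale}, with constants that depend on the step distribution. For inhomogeneous Markov chains, Berry--Esseen bounds, local limit theorems, and Edgeworth expansions are known under ellipticity hypotheses \cite{DH,DS,HPW}, which single steps of our walk do not satisfy.

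We borrow three analytic ideas. Cutting time into blocks of comparable fluctuation appears in \cite{DH}. Lemma~\ref{lem:PF} is an elementary case of the sequential complex Perron--Frobenius method of \cite{HK}. Splitting off a smooth component to control total variation is Nummelin's device, used for instance in \cite{BCP}. The main new ingredient is Proposition~\ref{prop:minor}, in which a reflection principle produces such a component for any word whose walk is likely to travel far enough.

\subsection{Outline}
Section~\ref{sec:prelim} collects facts about Weyl groups. Section~\ref{sec:blocks} cuts a word into blocks that have uniform components. Section~\ref{sec:normal} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:local} and of the corollaries. Theorems~\ref{thm:variance} and~\ref{thm:sharp} are proved in Sections~\ref{sec:variance} and~\ref{sec:sharp}, and Section~\ref{sec:conclusion} describes what remains open.

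\section{Preliminaries}\label{sec:prelim}

\subsection{Affine Weyl Groups}
We refer to \cite{Hum} for background. For $\beta\in\Phi$ and $k\in\ZZ$, let $s_{\beta,k}$ be the reflection in $H_\beta^k=\{x:\langle\beta,x\rangle=k\}$. Write $s_\beta=s_{\beta,0}$, so that $s_{\beta,k}x=s_\beta x+k\beta^\vee$. Then $s_0=s_{\theta,1}$ and $s_i=s_{\alpha_i}$ for $i\geq1$. If $\tau_\lambda$ denotes translation by $\lambda$, then
\begin{equation}\label{eq:parallel}
s_{\beta,k}\,s_{\beta,k'}=\tau_{(k-k')\beta^\vee}.
\end{equation}
We have $\xi(uu')=\xi(u)+\overline u\xi(u')$ and $\xi(u^{-1})=-\overline u^{-1}\xi(u)$. Hence $|uu'|\leq|u|+|u'|$ and $|u^{-1}|=|u|$. In particular, reversing a word does not change $\sigma$. Counting separating hyperplanes gives
\begin{equation}\label{eq:length}
\ell(\tau_\lambda w)=\sum_{\beta\in\Phi^+}\big|\langle\beta,\lambda\rangle-\mathbf 1_{w^{-1}\beta\notin\Phi^+}\big|\qquad(\lambda\in Q^\vee,\ w\in\oW),
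\end{equation}
so $\ell(u)\leq C(1+|u|)$.

The lattice $Q^\vee$ has covolume $|\oW|\vol(\Al)$. Every proper subset of $S$ generates a finite group. Since $V$ is a nontrivial irreducible representation of $\oW$, we have $\sum_{w\in\oW}w=0$ on $V$, and every invariant quadratic form is a multiple of $\norm x^2$.

\subsection{Frames}
A \dfn{frame} is a tuple of roots $(\beta_1,\ldots,\beta_r)$ whose reflections generate $\oW$ and whose coroots form a $\ZZ$-basis of $Q^\vee$.

\begin{lemma}\label{lem:frame}
There is $c_0>0$ such that every $x\in V$ admits a frame with $\langle\beta_j,x\rangle\geq c_0\norm x$ for all $j$.
\end{lemma}

\begin{proof}
The group $\oW$ permutes the frames, so we may assume $x$ is dominant. Some simple root $\alpha_i$ satisfies $\langle\alpha_i,x\rangle\geq c_0\norm x$. For each $j$, let $i=j_0,j_1,\ldots,j_k=j$ be the path from $i$ to $j$ in the Dynkin diagram of $\Phi$, and put $\beta_j=s_{j_0}\cdots s_{j_{k-1}}\alpha_j$. Applying the reflections one at a time shows that $\beta_j-\alpha_j$ is a combination of $\alpha_{j_0},\ldots,\alpha_{j_{k-1}}$ with positive integer coefficients. The same holds for the coroots. Thus $\langle\beta_j,x\rangle\geq\langle\alpha_i,x\rangle$, and the $\beta_j^\vee$ are unitriangular with respect to the simple coroots. By induction on $k$, each $s_j$ lies in the group generated by $s_{\beta_1},\ldots,s_{\beta_r}$.
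\end{proof}

\subsection{Other Notation}
The constants implicit in $O(\cdot)$ and $\asymp$ depend only on $\Phi$. Constants that also depend on $p$ are written $C_p$ and $c_p$. Set
\[L=\lceil1/(1-p)\rceil.\]
Then $L\geq2$, $L\asymp1/(1-p)$, and $p\leq1-1/L$. Until Theorem~\ref{thm:main} is proved, we assume only that the $\omega_k$ are independent with $\PP[\omega_k=1]\leq1-1/L$.

For laws $\nu,\nu'$ on $W$, we write $\nu*\nu'$ for the law of the product of independent samples. Let
\[B=\Big\{\sum_{i=1}^rk_i\alpha_i^\vee:k_i\in\{0,\ldots,L-1\}\Big\}\quad\text{and}\quad U=\{u\in W:\xi(u)\in B\}.\]
Let $\upsilon$ be the uniform distribution on $U$, a set of size $|\oW|L^r$.

\section{Cutting a Word into Blocks}\label{sec:blocks}

\subsection{A Uniform Component}
A trajectory that travels far crosses long runs of parallel hyperplanes. By folding it along a bounded number of them, we can move its endpoint throughout a translate of $U$.

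\begin{proposition}\label{prop:minor}
There are constants $A>0$ and $\varepsilon\in(0,1/2]$, depending only on $\Phi$, with the following property. If $\PP[\max_k|g_k|\geq AL]\geq1-\varepsilon$, then $\mu\geq\varepsilon\,\upsilon*\nu$ for some finitely supported probability measure $\nu$ on $W$.
\end{proposition}

\begin{proof}
Let $J=(|\oW|+r)|\Phi|^r$, and let $b$ be a large integer depending only on $\Phi$. Put
\[L_j=b^jL,\qquad A=6b^J/c_0,\qquad2\varepsilon=4^{-5|\Phi|b^J},\qquad\mathcal F=\{H_\beta^k:\beta\in\Phi,\ 1\leq k\leq5L_J\}.\]
Say that $\omega\in\{0,1\}^n$ \dfn{escapes} if $\max_k|g_k(\omega)|\geq AL$. In the first three steps, we assume every letter is kept with probability exactly $1-1/L$.

\smallskip\noindent\emph{Step 1: Straightening.}
Call a time $k$ \dfn{fresh} for $\omega$ if the hyperplane hit at time $k$ belongs to $\mathcal F$ and was not hit earlier. This depends only on $\omega_1,\ldots,\omega_{k-1}$. Call $\omega$ \dfn{straight} if $\omega_k=1$ at every fresh time. For a straight $\omega$ and a set $D$ of its fresh times, let $\omega^D$ be obtained by changing the entries in $D$ to $0$.

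The map $(\omega,D)\mapsto\omega^D$ is a bijection onto $\{0,1\}^n$. Indeed, the preimage of $\omega'$ is determined from left to right. Once $\omega_1,\ldots,\omega_{k-1}$ are known, we know whether $k$ is fresh for $\omega$. If it is not, then $\omega_k=\omega'_k$. If it is, then $\omega_k=1$, and $k\in D$ exactly when $\omega'_k=0$.

For $D=\{k_1<\cdots<k_d\}$, let $t_D=t_{k_1}(\omega)\cdots t_{k_d}(\omega)$. Deleting the letters in $D$ from right to left, we find that
\begin{equation}\label{eq:fold}
g_n(\omega^D)=t_D\,g_n(\omega)\qquad\text{and}\qquad\PP[\omega^D]=(L-1)^{-|D|}\,\PP[\omega].
\end{equation}
There are at most $|\mathcal F|\leq5|\Phi|b^JL$ fresh times. Summing the second identity over all $(\omega,D)$ therefore yields
\begin{equation}\label{eq:straight}
\PP[\omega\text{ is straight}]\geq(1-1/L)^{|\mathcal F|}\geq2\varepsilon.
\end{equation}

\smallskip\noindent\emph{Step 2: Stages.}
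Fix a straight $\omega$ that escapes. Let $T_0=0$. For $1\leq j\leq J$, let $T_j$ be the first time at which $|g_k|\geq6L_j/c_0$, and let $\Psi_j$ be a frame given by Lemma~\ref{lem:frame} for $\xi(g_{T_j})$.

Suppose $\beta\in\Psi_j$ and $L_j\leq k\leq5L_j$. The hyperplane $H_\beta^k$ strictly separates $0$ from $\xi(g_{T_j})$, so it is crossed by time $T_j$. Every hyperplane hit by time $T_{j-1}$ is within distance $6L_{j-1}/c_0+\operatorname{diam}\Al$ of the origin, and this excludes $H_\beta^k$ when $b$ is large. Thus the fresh time of $H_\beta^k$ lies in $(T_{j-1},T_j]$. For fixed $\beta$, these fresh times increase with $k$, because the walk must cross a nearer hyperplane before it can hit a farther parallel one.

By the choice of $J$, there are stages $j_1<\cdots<j_{|\oW|}<l_1<\cdots<l_r$ that all have the same frame $(\beta_1,\ldots,\beta_r)$. Put $\lambda_\omega=-2\sum_{i=1}^rL_{l_i}\beta_i^\vee$.

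\smallskip\noindent\emph{Step 3: Folding.}
We claim that for every $u\in U$,
\begin{equation}\label{eq:count}
\sum_{D\,:\,t_D=u\tau_{\lambda_\omega}}(L-1)^{-|D|}\geq L^{-r}.
\end{equation}
Write $\overline u=s_{\beta'_1}\cdots s_{\beta'_d}$, where $d<|\oW|$ and each $\beta'_i$ belongs to the frame. Choose integers $k_i\in[L_{j_i},L_{j_i}+L)$ for $1\leq i\leq d$, and let $u'=s_{\beta'_1,k_1}\cdots s_{\beta'_d,k_d}$. Then $(u')^{-1}u$ is the translation by a vector $\sum_iy_i\beta_i^\vee$ with $y_i\in\ZZ$. We have $|y_i|\leq C(|u'|+|u|)\leq CL_{j_{|\oW|}}$, with constants independent of $b$. For large $b$, it follows that $|y_i|\leq L_{l_i}$.

Next choose integers $k'_i\in[L_{l_i},L_{l_i}+L)$ for $1\leq i\leq r$, and put $k''_i=k'_i+2L_{l_i}-y_i$. Then $L_{l_i}\leq k'_i<k''_i\leq5L_{l_i}$. Let $D$ consist of the fresh times of
\[H_{\beta'_1}^{k_1},\ \ldots,\ H_{\beta'_d}^{k_d},\ H_{\beta_1}^{k'_1},\ H_{\beta_1}^{k''_1},\ \ldots,\ H_{\beta_r}^{k'_r},\ H_{\beta_r}^{k''_r}.\]
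By Step 2, these times occur in the listed order. By \eqref{eq:parallel},
\[t_D=u'\,\tau_{\sum_i(y_i-2L_{l_i})\beta_i^\vee}=u\tau_{\lambda_\omega}.\]
Our choices produce $L^{d+r}$ different sets $D$, each of size $d+2r$. This proves \eqref{eq:count}.

\smallskip\noindent\emph{Step 4: Averaging.}
Let $\nu'$ be the measure obtained by placing mass $\PP[\omega]$ at $\tau_{\lambda_\omega}g_n(\omega)$ for each straight escaping $\omega$. From \eqref{eq:fold}, \eqref{eq:straight}, and \eqref{eq:count}, we obtain
\begin{equation}\label{eq:mixture}
\mu\geq\upsilon*\nu'\qquad\text{and}\qquad\nu'(W)\geq\PP[\omega\text{ escapes}]-1+2\varepsilon.
\end{equation}
For general probabilities $p_k\leq1-1/L$, delete letters in two rounds. First keep the $k$th letter with probability $p_k/(1-1/L)$, and then keep each survivor with probability $1-1/L$. Apply \eqref{eq:mixture} conditionally on the first round and average. This gives a nonnegative measure $\nu'$ satisfying \eqref{eq:mixture} in the general case. The hypothesis implies $\nu'(W)\geq\varepsilon$, so we may take $\nu=\nu'/\nu'(W)$.
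\end{proof}

The proposition remains true when $A$ is increased. We fix $A$ so large that $|u|<A$ whenever $u$ lies in a subgroup generated by a proper subset of $S$.

\subsection{Wide Intervals}
For an interval $I=(a,a']$ of positions in $\ww$, let
\[\Delta_I=\max_{a\leq k\leq l\leq a'}|g_k^{-1}g_l|.\]
This depends only on the $\omega_k$ with $k\in I$. It is monotone in $I$ and subadditive under concatenation. Call $I$ \dfn{wide} if $\PP[\Delta_I\geq2AL]\geq1-\varepsilon$. From now on, $N$ denotes the largest number of disjoint wide intervals in $\ww$.

\begin{lemma}\label{lem:blocks}
If $N=0$, then $\sigma\leq CL$. If $N\geq1$, then $\mu=\mu_1*\cdots*\mu_N$, where
\begin{equation}\label{eq:split}
\mu_j=\varepsilon\,\upsilon*\nu_j+(1-\varepsilon)\mu'_j
\end{equation}
for finitely supported probability measures $\nu_j$ and $\mu'_j$. Moreover, each $\nu\in\{\upsilon,\mu_j,\nu_j,\mu'_j\}$ satisfies
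\begin{equation}\label{eq:moment}
\sum_{u\in W}\nu(u)e^{s|u|}\leq1+CLs\qquad(0\leq s\leq c/L).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $I=(a,a']$ is not wide. Let $k_0=a$, and let $k_j$ be the first $k\leq a'$ with $\Delta_{(k_{j-1},k]}\geq2AL$, if there is one. These are stopping times. Given the past up to $k_{j-1}$, monotonicity shows that $k_j$ exists with probability less than $1-\varepsilon$. If $k_j$ does not exist, then $I$ is a union of at most $j$ intervals with $\Delta<2AL+\norm{\theta^\vee}$. Hence
\[\PP\big[\Delta_I\geq j(2AL+\norm{\theta^\vee})\big]\leq(1-\varepsilon)^j,\]
and so $\EE[e^{c\Delta_I/L}]\leq C$. This settles the case $N=0$.

If $N\geq1$, repeatedly remove the shortest wide initial interval from $\ww$. This greedy procedure produces $N$ intervals and a remainder that is not wide, which we attach to the last interval. Let $\mu_j$ be the law of the product over the $j$th interval. Each interval is wide, and $\Delta_{(a,a']}\leq2\max_{a\leq k\leq a'}|g_a^{-1}g_k|$, so Proposition~\ref{prop:minor} gives \eqref{eq:split}.

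Each interval consists of one letter and at most two intervals that are not wide, so $\sum_u\mu_j(u)e^{c|u|/L}\leq C$. The same bound follows for $\upsilon$, $\nu_j$, and $\mu'_j$, since $|u|\leq CL$ on $U$, $\upsilon*\nu_j\leq\mu_j/\varepsilon$, and $\mu'_j\leq2\mu_j$. Convexity in $s$ now yields \eqref{eq:moment}.
\end{proof}

\section{Asymptotic Normality}\label{sec:normal}

\subsection{Transfer Matrices}
Assume $N\geq1$. Extend the inner product bilinearly to $V\otimes\mathbb C$, and give this space its Hermitian norm. For a finitely supported measure $\nu$ on $W$ and $\zeta\in V\otimes\mathbb C$, define a matrix indexed by $\oW\times\oW$ by
\[\widehat\nu(\zeta)_{w,w'}=\sum_{u\,:\,w\overline u=w'}\nu(u)\,e^{\langle\zeta,w\xi(u)\rangle}.\]
This operation turns convolution into matrix multiplication. A point mass gives a monomial matrix, so the $\ell^2$ operator norm satisfies
\begin{equation}\label{eq:opnorm}
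\norm{\widehat\nu(\zeta)}\leq\sum_u\nu(u)\,e^{\norm{\operatorname{Re}\zeta}\,|u|}.
\end{equation}

Let $\ee$ be the row vector with all entries $|\oW|^{-1/2}$, and let $\Pi=\ee^\top\ee=\widehat\upsilon(0)$. The matrix $\widehat\nu(0)$ is doubly stochastic for every probability measure $\nu$. Writing $P_j=\widehat\mu_j(0)$, we deduce from \eqref{eq:split} and \eqref{eq:moment} that
\begin{equation}\label{eq:gap}
\norm{P_j-\Pi}\leq1-\varepsilon\qquad\text{and}\qquad\norm{\widehat\mu_j(\zeta)-P_j}\leq CL\norm\zeta\quad(L\norm\zeta\leq c).
\end{equation}

Let $\Omega$ be the Voronoi cell at $0$ of the lattice $\{y\in V:\langle y,Q^\vee\rangle\subseteq2\pi\ZZ\}$. This cell is $\oW$-invariant. Put $\psi(\zeta)=\norm{\widehat\upsilon(\zeta)}$. For $y\in\Omega$ and $\eta\in V$ with $L\norm\eta\leq1$, we have
\begin{equation}\label{eq:psi}
\psi(\eta+\ii y)\leq1-c\min\{1,L^2\norm y^2\}+CL\norm\eta\qquad\text{and}\qquad\int_\Omega\psi(\eta+\ii y)^2\,\mathrm dy\leq CL^{-r}.
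\end{equation}
Indeed, $\widehat\upsilon(\zeta)$ is the product of a diagonal matrix with entries $L^{-r}\sum_{\lambda\in B}e^{\langle\zeta,w\lambda\rangle}$ and the matrix $\Pi$. When $\eta=0$, each entry factors into $r$ geometric sums, and
\[\Big|\frac1L\sum_{k=0}^{L-1}e^{\ii ks}\Big|\leq1-c\min\{1,L^2s^2\}\qquad(|s|\leq\pi).\]
Introducing $\eta$ changes each entry by $O(L\norm\eta)$. The integral bound is Parseval's identity applied to each entry.

Let $Z(\zeta)=\ee\,\widehat\mu(\zeta)\,\ee^\top$. This is the moment generating function of $w\xi(v)$, where $w\in\oW$ is uniform and independent of $v$. That vector has mean $0$, covariance $\sigma^2\mathrm I_r$, and third cumulant $\kappa$.

\begin{lemma}\label{lem:PF}
There is a constant $\delta>0$ such that on the ball $L\norm\zeta\leq\delta$, the function $Z$ has a holomorphic logarithm with $\log Z(0)=0$, and
\[|\log Z(\zeta)|\leq N\qquad\text{and}\qquad\norm{\widehat\mu(\zeta)}\leq C|Z(\zeta)|.\]
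\end{lemma}

\begin{proof}
Write $M_j=\widehat\mu_j(\zeta)$, and choose $\delta$ so that $\norm{M_j-P_j}\leq\varepsilon/4$. If $\mathbf f\perp\ee$ and $\norm{\mathbf f}\leq1$, then \eqref{eq:gap} gives $(\ee+\mathbf f)M_j=a\ee+\mathbf f'$, where $\mathbf f'\perp\ee$ and
\[|a-1|\leq\varepsilon/2,\qquad\norm{\mathbf f'}\leq1-\varepsilon/2\leq|a|.\]
This estimate can be iterated, and it also holds for column vectors. Let $Z_j=\ee M_{j+1}\cdots M_N\ee^\top$, so that $Z_0=Z$ and $Z_N=1$. The column and row versions give, respectively,
\[|Z_{j-1}/Z_j-1|\leq\varepsilon/2\qquad\text{and}\qquad\norm{\ee M_{j+1}\cdots M_N}\leq2|Z_j|.\]
Summing the principal logarithms of the ratios $Z_{j-1}/Z_j$ proves the assertion about $\log Z$.

Now put $M'_j=M_j-\Pi$, which has norm at most $1-3\varepsilon/4$. We have
\[\widehat\mu(\zeta)=M'_1\cdots M'_N+\sum_{j=1}^NM'_1\cdots M'_{j-1}\,\Pi\,M_{j+1}\cdots M_N.\]
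Since $|Z_j|\leq(1-\varepsilon/2)^{-j}|Z|$ for $0\leq j\leq N$, the norm of the right side is at most
\[C|Z|\sum_{j\geq0}\Big(\frac{1-3\varepsilon/4}{1-\varepsilon/2}\Big)^j\leq C|Z|.\qedhere\]
\end{proof}

For $w\in\oW$, let $F_w(\zeta)=|\oW|\,\widehat\mu(\zeta)_{1,w}/Z(\zeta)$, where $1$ is the identity element.

\begin{lemma}\label{lem:taylor}
We have $\sigma^2\asymp NL^2$, $\ \norm\mm+\norm{\mm'}\leq CL$, and $|\kappa(\zeta)|\leq CNL^3\norm\zeta^3$. For $L\norm\zeta\leq\delta/2$,
\begin{align}
\log Z(\zeta)&=\tfrac12\sigma^2\langle\zeta,\zeta\rangle+\tfrac16\kappa(\zeta)+O(NL^4\norm\zeta^4),\label{eq:logZ}\\
F_w(\zeta)&=1+\langle\zeta,\mm-w\mm'\rangle+O(L^2\norm\zeta^2+1/N).\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
Cauchy's estimates for $\log Z$ give \eqref{eq:logZ}, the bound on $\kappa$, and $\sigma^2\leq CNL^2$. For small real $y$, it follows from \eqref{eq:split} and \eqref{eq:psi} that
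\[|Z(\ii y)|\leq(1-\varepsilon+\varepsilon\psi(\ii y))^N\leq(1-cL^2\norm y^2)^N.\]
Comparing quadratic terms as $y\to0$ yields $\sigma^2\geq cNL^2$.

By Lemma~\ref{lem:PF}, we have $|F_w|\leq C$. Thus its gradient at $0$ is $O(L)$, and it differs from its linear Taylor polynomial by $O(L^2\norm\zeta^2)$. Since $P_1\cdots P_N-\Pi=\prod_j(P_j-\Pi)$, we have
\begin{equation}\label{eq:mix}
F_w(0)=|\oW|\,\PP[\overline v=w]=1+O((1-\varepsilon)^N).
\end{equation}

It remains to identify the gradient. Let $X$ and $X_j$ be the derivatives of $\widehat\mu$ and $\widehat\mu_j$ at $0$ along a unit vector $\eta\in V$. Then $X=\sum_jP_1\cdots P_{j-1}X_jP_{j+1}\cdots P_N$ and $\norm{X_j}\leq CL$, so
\[\norm{(\mathrm I-\Pi)X(\mathrm I-\Pi)}\leq CLN(1-\varepsilon)^{N-1}\leq CL/N.\]
Also $\Pi X\Pi=0$, because $\nabla Z(0)=0$. Hence $X=X\Pi+\Pi X+O(L/N)$. From the definition of $\widehat\mu$,
\[|\oW|(X\Pi)_{1,w}=\langle\eta,\mm\rangle\qquad\text{and}\qquad|\oW|(\Pi X)_{1,w}=\EE[\langle\eta,w\overline v^{-1}\xi(v)\rangle]=-\langle\eta,w\mm'\rangle.\]
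Therefore $\nabla F_w(0)=\mm-w\mm'+O(L/N)$, which proves \eqref{eq:F}. It also shows that $\mm-w\mm'=O(L)$ for all $w$. Averaging over $w$ bounds $\mm$, and then $\mm'$.
\end{proof}

\subsection{The Local Expansion}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:blocks} and~\ref{lem:taylor}, we may assume that $N$ is large and that $N\asymp\Theta^2$. Expand $\mu_1*\cdots*\mu_N$ using \eqref{eq:split}. Let $\mu_\sing$ be the sum of the terms in which $\upsilon$ occurs at most once, and let $\mu_\reg$ be the sum of the others. Since $L/\sigma\leq C/\sqrt N$, the bound \eqref{eq:moment} gives
\begin{equation}\label{eq:sing}
\sum_ue^{|u|/\sigma}\mu_\sing(u)\leq e^{C\sqrt N}(N+1)(1-\varepsilon)^{N-1}\leq Ce^{-cN}.
\end{equation}

Fix $u=\tau_\lambda w$. Choose $\eta\in V$ with $\norm\eta=1/\sigma$ and $\langle\eta,\lambda\rangle=|u|/\sigma$, and write $\zeta=\eta+\ii y$. Put
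\[G(\zeta)=e^{\sigma^2\langle\zeta,\zeta\rangle/2}\big(1+\langle\zeta,\mm-w\mm'\rangle+\tfrac16\kappa(\zeta)\big).\]
The Laplacian of $\kappa$ is an invariant linear form, so it is zero. Completing the square then shows that
\[G(\zeta)=\int_Ve^{\langle\zeta,x\rangle}f_\sigma(x)\Big(1+\frac{\langle x,\mm-w\mm'\rangle}{\sigma^2}+\frac{\kappa(x)}{6\sigma^6}\Big)\,\mathrm dx.\]
Since $\vol(\Omega)=(2\pi)^r/(|\oW|\vol(\Al))$, Fourier inversion on $Q^\vee$ and on $V$ gives
\[\mu_\reg(u)=\frac{\vol(\Al)}{(2\pi)^r}\int_\Omega|\oW|\,\widehat\mu_\reg(\zeta)_{1,w}\,e^{-\langle\zeta,\lambda\rangle}\,\mathrm dy,\qquad\Gamma(u)=\frac{\vol(\Al)}{(2\pi)^r}\int_VG(\zeta)\,e^{-\langle\zeta,\lambda\rangle}\,\mathrm dy.\]
We have $|e^{-\langle\zeta,\lambda\rangle}|=e^{-|u|/\sigma}$. It thus suffices to show that $\mathbf 1_{y\in\Omega}|\oW|\widehat\mu_\reg(\zeta)_{1,w}$ and $G(\zeta)$ differ by $O(N^{-1}\sigma^{-r})$ in $L^1(\mathrm dy)$. Errors of size $L^{-r}e^{-cN}$ are acceptable, as $\sigma\asymp L\sqrt N$. Let $\delta_1>0$ be a sufficiently small constant, and write $s=\sigma\norm\zeta$.

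\smallskip\noindent\emph{Low frequencies: $L\norm y\leq\delta_1$.}
This ball lies in $\Omega$. By \eqref{eq:opnorm} and \eqref{eq:sing}, replacing $\mu_\reg$ with $\mu$ costs $O(L^{-r}e^{-cN})$. For large $N$ we have $L\norm\zeta\leq2\delta_1$, so Lemma~\ref{lem:taylor} gives
\[\big|\log Z(\zeta)-\tfrac12\sigma^2\langle\zeta,\zeta\rangle\big|\leq CNL^3\norm\zeta^3\leq\min\{Cs^3/\sqrt N,\ s^2/4\}.\]
Also $|e^{\sigma^2\langle\zeta,\zeta\rangle/2}|=e^{1-s^2/2}$. Exponentiating \eqref{eq:logZ} and multiplying by \eqref{eq:F}, we obtain
\[\big||\oW|\,\widehat\mu(\zeta)_{1,w}-G(\zeta)\big|=|Z(\zeta)F_w(\zeta)-G(\zeta)|\leq CN^{-1}(1+s)^8e^{-s^2/4}.\]
The integral of the right side is $O(N^{-1}\sigma^{-r})$.

\smallskip\noindent\emph{High frequencies: $L\norm y>\delta_1$.}
Here $s\geq c\sqrt N$, so the integral of $|G|$ is $O(\sigma^{-r}e^{-cN})$. If $y\in\Omega$ and $N$ is large, then \eqref{eq:psi} gives $\psi=\psi(\zeta)\leq1-c$. Using \eqref{eq:moment} and \eqref{eq:opnorm} for the factors $\nu_j$ and $\mu'_j$, we find that
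\[\norm{\widehat\mu_\reg(\zeta)}\leq e^{C\sqrt N}\sum_{k=2}^N\binom Nk(\varepsilon\psi)^k(1-\varepsilon)^{N-k}\leq e^{C\sqrt N}N^2\psi^2(1-\varepsilon+\varepsilon\psi)^{N-2}\leq Ce^{-cN}\psi^2.\]
By \eqref{eq:psi}, the integral of the right side over $\Omega$ is $O(L^{-r}e^{-cN})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim is trivial for bounded $\Theta$, so assume $\Theta$ is large. Let $\chi$ be the centroid of $\Al$. Taylor's theorem gives
\[\gamma_\sigma(\tau_\lambda w)=\vol(\Al)f_\sigma(\lambda)\big(1-\langle\lambda,w\chi\rangle/\sigma^2\big)+O\big(\sigma^{-r-2}e^{-\norm\lambda/\sigma}\big).\]
Combining this with Theorem~\ref{thm:local}, we get
\[2\,\TV(\mu,\gamma_\sigma)=\vol(\Al)\sum_{w\in\oW}\sum_{\lambda\in Q^\vee}f_\sigma(\lambda)\,|q_w(\lambda/\sigma)|+O(1/N),\]
where $q_w(x)=\langle x,\mm-w(\mm'-\chi)\rangle/\sigma+\kappa(x)/(6\sigma^3)$.

Fix a norm on the space of polynomials of degree at most $3$. As $\sigma\to\infty$, the Riemann sums $\sum_\lambda f_\sigma(\lambda)|q(\lambda/\sigma)|$ converge to a constant multiple of $\int f_1|q|$, uniformly for $\norm q=1$. They are therefore $\asymp\norm q$ for large $\sigma$. Moreover, the average of $\norm{\mm-w(\mm'-\chi)}^2$ over $w$ is $\norm\mm^2+\norm{\mm'-\chi}^2$. Hence
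\begin{equation}\label{eq:twosided}
cE-\frac CN\leq\TV(\mu,\gamma_\sigma)\leq CE+\frac CN,\qquad\text{where }E=\frac{\norm\mm+\norm{\mm'-\chi}}\sigma+\frac{\norm\kappa}{\sigma^3}.
\end{equation}
By Lemma~\ref{lem:taylor}, both $E$ and $1/N$ are $O(L/\sigma)$.
\end{proof}

\subsection{Proofs of the Corollaries}
From now on, every letter is kept with probability $p$. Following H\'ebrard \cite{Heb}, we call a word an \dfn{arch} if it contains every letter of $S$ but none of its proper prefixes does. Greedy factorization writes $\ww$ as $\arch(\ww)$ arches followed by a word that omits a letter. Every subword of an arch represents an element $u$ with $|u|\leq C$.

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
(a) By the choice of $A$, a wide interval contains every letter, so $N\leq\arch(\ww)$. For a bound in the other direction, let $k$ be the number of $u\in W$ with $|u|<2AL$, and follow the law of the walk along $k$ consecutive arches.

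Reading a letter $s$ changes the support from $X$ to $X\cup Xs$. Since $W$ is infinite, the support grows during each arch. It thus ends with more than $k$ elements, one of which has $|u|\geq2AL$. On the other hand, its size is at most $C_p$, so it grows at most $C_p$ times. A step that enlarges the support multiplies the smallest positive mass by at least $\min\{p,1-p\}$. Any other step has $Xs=X$ and replaces positive masses by convex combinations of positive masses, so it cannot decrease the smallest one.

Hence $\PP[\Delta_I\geq2AL]\geq c_p$ when $I$ consists of $k$ arches. By independence, any $C_p$ consecutive arches form a wide interval. Lemmas~\ref{lem:blocks} and~\ref{lem:taylor} now give
\begin{equation}\label{eq:arch}
c_p(1+\arch(\ww))\leq1+\sigma^2\leq C_p(1+\arch(\ww)).
\end{equation}
The stated bound and the sufficiency of the criterion follow from Theorem~\ref{thm:main}. If $\arch(\ww)$ is bounded along a subsequence, then so is the size of the support of $\mu$, which rules out a Gaussian limit.

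(b) We claim that
\begin{equation}\label{eq:reduced}
1+N\asymp1+p(1-p)n.
\end{equation}
A wide interval keeps at least $cL$ letters with probability at least $1/2$, so its length is at least $cL/p$. This proves the upper bound. For the lower bound, it suffices by independence to show that a reduced factor of length $\lceil CL/p\rceil$ has $\Delta\geq2AL$ with probability at least $c$.

If $p\geq1/2$, then with probability at least $c$ all of its letters are kept, and we apply $\ell(u)\leq C(1+|u|)$. If $p<1/2$, then $L=2$. Fix a word $s_{j_1}\cdots s_{j_d}$ representing an element $u$ with $|u|\geq4A$. There is an integer $C_1$ such that every reduced word of length $C_1$ contains every letter. In a reduced factor of length $C_1\lceil1/p\rceil$, the probability that the surviving subword is one prescribed letter is therefore at least
\[\lceil1/p\rceil\,p\,(1-p)^{C_1\lceil1/p\rceil}\geq c.\]
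Using $d$ consecutive such factors produces $u$ with probability at least $c^d$. This proves \eqref{eq:reduced}.

The stated bound and sufficiency follow as before. For necessity, note that $\mu$ has an atom of mass at least $\max\{p,1-p\}^n\geq16^{-p(1-p)n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:recurrent}]
Factor the word into arches, and let $Y_k$ be the element reached after $k$ of them. Theorem~\ref{thm:local} and \eqref{eq:arch} show that for every $j\geq0$ and $u\in W$,
\[\PP[Y_j^{-1}Y_k=u]\leq C_p(k-j)^{-r/2}\quad(k>j)\qquad\text{and}\qquad\liminf_{k\to\infty}k^{r/2}\,\PP[Y_j^{-1}Y_k=u]\geq c_p.\]
If $r\geq3$, the Borel--Cantelli lemma gives $|Y_k|\to\infty$. The walk moves a bounded distance within an arch, so $|g_k|\to\infty$.

Suppose $r\leq2$, and let $E_k$ be the event that $Y_k$ is the identity. The Kochen--Stone inequality \cite{KS} says that events with $\sum_k\PP[E_k]=\infty$ satisfy
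\[\PP[E_k\text{ infinitely often}]\geq\limsup_{n\to\infty}\frac{\big(\sum_{k\leq n}\PP[E_k]\big)^2}{\sum_{k,l\leq n}\PP[E_k\cap E_l]}.\]
Apply it conditionally on $Y_1,\ldots,Y_j$. The increments are independent and $\sum_kk^{-r/2}$ diverges, so the estimates above bound the right side below by a positive constant that does not depend on $j$ or on the conditioning. By L\'evy's zero--one law, $E_k$ occurs infinitely often almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
If $\sigma\leq CL$, both terms are $O(L)=O(L^2/\sigma)$. Otherwise, Theorem~\ref{thm:local} lets us replace $\mu$ by $\Gamma$ at a cost of $O(\sigma/N)=O(L^2/\sigma)$.

For fixed $w$, the two correction terms in $\Gamma(\tau_\lambda w)$ are odd in $\lambda$ and have total absolute mass $O(L/\sigma)$. By \eqref{eq:length}, $\ell(\tau_\lambda w)$ is an even function of $\lambda$ plus $O(1)$. These terms therefore contribute $O(L/\sigma)$.

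For each $\beta\in\Phi^+$, half of the elements $w$ satisfy $w^{-1}\beta\notin\Phi^+$. Summing over $w$ and pairing $\lambda$ with $-\lambda$, we see that the main term is
\[\sum_{\beta\in\Phi^+}|\oW|\vol(\Al)\sum_{\lambda\in Q^\vee}f_\sigma(\lambda)\Big(|\langle\beta,\lambda\rangle|+\tfrac12\mathbf 1_{\langle\beta,\lambda\rangle=0}\Big).\]
The indicator contributes $O(1/\sigma)$. What remains for each $\beta$ is a midpoint Riemann sum, over parallelepipeds centered at the points of $Q^\vee$, for
\[\int_Vf_\sigma(x)|\langle\beta,x\rangle|\,\mathrm dx=\sqrt{2/\pi}\,\sigma\norm\beta.\]
The cells that meet $H_\beta^0$ contribute $O(1/\sigma)$ to both the sum and the integral. On the other cells, the second derivatives of the integrand are $O(\sigma^{-r-1}e^{-\norm x/\sigma})$, so the total error there is also $O(1/\sigma)$.
\end{proof}

\section{Computing the Variance}\label{sec:variance}

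For $0\leq i\leq r$, let $e_i=\alpha_i/\norm{\alpha_i}$ and $b_i=a_i\norm{\alpha_i}$. Let $h_i$ be the signed distance to the wall fixed by $s_i$, taken positive inside $\Al$. Thus $h_i(y)=\langle e_i,y\rangle$ for $i\geq1$, and $h_0(y)=\langle e_0,y\rangle+1/\norm\theta$. We have
\[s_iy=y-2h_i(y)e_i,\qquad\sum_{i=0}^rb_ie_i=0,\qquad\sum_{i=0}^rb_ih_i=1.\]
The idea is to follow a moving base point, chosen so that its image under the walk is a martingale.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Put $t=p/(1-p)$, and let $R_iy=(1-p)y+ps_iy=y-2ph_i(y)e_i$. The linear part of $R_i$ strictly shortens every vector that it does not fix, and no nonzero vector is fixed by all of these linear parts. Hence $R_{i_1}\cdots R_{i_m}$ is a strict contraction. Let $z$ be its fixed point. Set $z_m=z$ and $z_{k-1}=R_{i_k}z_k$, so that $z_0=z$. Define $x\in\mathbb R^m$ by
\begin{equation}\label{eq:x}
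x_k=(1-p)h_{i_k}(z_k)=h_{i_k}\big(\tfrac12(z_{k-1}+z_k)\big).
\end{equation}
Then $z_k-z_{k-1}=2tx_ke_{i_k}$.

Extend $i_k$ and $z_k$ periodically. We have
\[g_kz_k-g_{k-1}z_{k-1}=-2(\omega_k-p)\,h_{i_k}(z_k)\,\overline g_{k-1}e_{i_k},\]
so $(g_kz_k)$ is a martingale. For $v=v_p(\bb^K)$, it follows that $\EE[vz]=z$ and $\EE[\norm{vz}^2]=\norm z^2+4tK\norm x^2$. Since $\norm{vz}^2=\norm z^2-2\langle z,\xi(v^{-1})\rangle+|v|^2$, we obtain
\[r\,\sigma_p(\bb^K)^2=4tK\norm x^2+2\langle z,\mm'\rangle.\]
The last term is bounded in $K$ by Lemma~\ref{lem:taylor}. In view of Corollary~\ref{cor:criterion}(a), this identifies the limiting variance as
\begin{equation}\label{eq:sigmab}
\sigma_\bb^2=4t\norm x^2/r
\end{equation}
and proves the first assertion.

We now solve for $x$. Because $z_m=z_0$, it lies in the subspace $\mathcal K=\{x'\in\mathbb R^m:\sum_kx'_ke_{i_k}=0\}$. The orthogonal complement $\mathcal K^\perp$ consists of the vectors $(\langle e_{i_k},y\rangle)_k$ for $y\in V$. Averaging the identities
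\[z_{k-1}=z+2t\sum_{l<k}x_le_{i_l}\qquad\text{and}\qquad z_k=z-2t\sum_{l>k}x_le_{i_l}\]
and using \eqref{eq:x}, we get
\begin{equation}\label{eq:system}
x=(h_{i_k}(z))_k+t\,\Xi x,\qquad\text{where }\Xi_{kl}=\sgn(k-l)\langle e_{i_k},e_{i_l}\rangle.
\end{equation}

Define $x^\circ_k=b_{i_k}/(n_{i_k}\varrho)$. Then $x^\circ\in\mathcal K$ and $\norm{x^\circ}^2=1/\varrho$. As $\sum_ib_i^2/(n_i\varrho)=1$, there is a point $y$ with $h_i(y)=b_i/(n_i\varrho)$ for all $i$. Thus $(h_{i_k}(z))_k-x^\circ=(\langle e_{i_k},z-y\rangle)_k$ lies in $\mathcal K^\perp$. Let $\Xi_0\colon\mathcal K\to\mathcal K$ be $\Xi$ followed by orthogonal projection onto $\mathcal K$. Projecting \eqref{eq:system} gives
\[(\mathrm I-t\,\Xi_0)x=x^\circ.\]
The operator $\Xi_0$ is skew-symmetric, and neither $\Xi_0$ nor $x^\circ$ depends on $p$. By the spectral theorem,
\[\norm x^2=\sum_j\frac{\pi_j}{1+t^2\lambda_j^2},\]
where the $\ii\lambda_j$ are the eigenvalues of $\Xi_0$ and the $\pi_j$ are the squared norms of the corresponding components of $x^\circ$. In particular, $\sum_j\pi_j=1/\varrho$. If $\Xi_0x^\circ=0$, then $x=x^\circ$ for every $p$. Otherwise, $\norm x^2$ is less than $1/\varrho$ and strictly decreasing in $t>0$. By \eqref{eq:sigmab}, it remains to show that $\Xi x^\circ\in\mathcal K^\perp$ exactly when $\bb$ is balanced.

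Every vector in $\mathcal K^\perp$ is orthogonal to $x^\circ$ and has a $k$th entry depending only on $i_k$. These two conditions define a space of dimension $r$, so they characterize $\mathcal K^\perp$. The vector $\Xi x^\circ$ satisfies the first by skew-symmetry. If $k<k'$ and $i_k=i_{k'}$, then
\[(\Xi x^\circ)_{k'}-(\Xi x^\circ)_k=2\sum_{k<l\leq k'}x^\circ_l\langle e_{i_k},e_{i_l}\rangle=\frac2{\varrho\norm{\alpha_{i_k}}}\sum_{k<l\leq k'}\frac{a_{i_l}}{n_{i_l}}\langle\alpha_{i_l},\alpha_{i_k}\rangle.\]
So the second condition is precisely that $\bb$ is balanced.
\end{proof}

\section{Sharpness for Coxeter Words}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Powers of a Coxeter word in an infinite irreducible Coxeter group are reduced \cite{Spe}. By \eqref{eq:reduced}, we may therefore assume $N$ is large. Our goal is a lower bound of order $L/\sigma\asymp N^{-1/2}$.

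Let $z$ be the fixed point from Section~\ref{sec:variance}, and let $z'$ be the fixed point for the reversal of $\bb$. Both words are balanced, so $x=x^\circ$ for each. From \eqref{eq:x} we obtain
\begin{equation}\label{eq:walls}
h_{i_m}(z)=\frac{b_{i_m}}{(1-p)\varrho},\qquad h_{i_1}(z)=\frac{(1-2p)b_{i_1}}{(1-p)\varrho},\qquad h_{i_m}(z')=\frac{(1-2p)b_{i_m}}{(1-p)\varrho}.
\end{equation}
At least one of $h_{i_1}$ and $h_{i_m}$ vanishes at the origin, so $\norm z\geq c|1-2p|L$. Since $h_{i_m}(\chi)>0$, the third identity gives $\norm{z'-\chi}\geq cL$ whenever $p\geq1/2-c$. Thus $\norm z+\norm{z'-\chi}\geq cL$ for every $p$.

We have $z=\EE[vz]=\EE[\overline v]z+\mm$, and $\norm{\EE[\overline v]}\leq C(1-\varepsilon)^N$ by \eqref{eq:mix}. As $\norm\mm\leq CL$, it follows that $\norm{\mm-z}\leq CL(1-\varepsilon)^N$. The same bound holds for $\norm{\mm'-z'}$. The first assertion is now a consequence of \eqref{eq:twosided}.

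For $p\geq1/2$, we have also shown that $\norm{\mm'-\chi}\geq cL$. Suppose the second assertion fails. Then there is a sequence of examples, with Gaussian densities $f$ and discretizations $\gamma$, along which $N\to\infty$ and $\TV(\mu,\gamma)=o(N^{-1/2})$. By Theorem~\ref{thm:main}, the Gaussians rescaled by $1/\sigma$ converge weakly to $\mathcal N(0,\mathrm I_r)$, so their means and covariances converge. Hence $\sum_{\lambda\in Q^\vee}\norm{\nabla f(\lambda)-\nabla f_\sigma(\lambda)}=o(1/\sigma)$.

Fix $w\in\oW$. By Taylor's theorem and Theorem~\ref{thm:local}, respectively, the identities
\begin{align*}
\gamma(\tau_\lambda w)-\gamma(\tau_\lambda)&=\vol(\Al)\langle\nabla f_\sigma(\lambda),w\chi-\chi\rangle,\\
\mu(\tau_\lambda w)-\mu(\tau_\lambda)&=\vol(\Al)\langle\nabla f_\sigma(\lambda),w\mm'-\mm'\rangle
\end{align*}
hold up to errors of norm $o(N^{-1/2})$ in $\ell^1(Q^\vee)$. Since $\sum_\lambda|\langle\nabla f_\sigma(\lambda),y\rangle|\asymp\norm y/\sigma$, subtracting them gives $\norm{(w-1)(\mm'-\chi)}=o(L)$. Averaging over $w$ yields $\norm{\mm'-\chi}=o(L)$, a contradiction.
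\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Corollary~\ref{cor:criterion} characterizes asymptotic normality for all words when $p$ is fixed, and for all reduced words when $p$ varies. For nonreduced words with $p\to1$, the condition $(1-p)\sigma\to\infty$ is sufficient but not necessary. Indeed, doubling every letter of a word has the effect of replacing $p$ by $2p(1-p)\leq1/2$, so for such words Theorem~\ref{thm:main} requires only $\sigma\to\infty$. We do not know a simple necessary and sufficient condition in this regime.

Our constants depend very badly on the rank, because the number of stages in Proposition~\ref{prop:minor} is large. Can the constant in Theorem~\ref{thm:main} be taken polynomial in $r$? This is closely tied to the question in \cite{DJM} about the mixing of the projected walk on $\oW$.

\end{document}
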